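\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{Z}_{\geq 0}}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}
\newcommand{\harg}[3]{\left[\genfrac{}{}{0pt}{}{#1}{#2};#3\right]}
\newcommand{\CT}{\operatorname{C.T.}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{center}
{\Large\bf An Euler transformation for multivariable\\[1mm]
basic hypergeometric series of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{quote}
Baker and Forrester proved an Euler transformation for the ${}_2\Phi_1$ series
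with Macdonald polynomial argument. We extend it to ${}_{r+1}\Phi_r$ for every $r$,
in one or two sets of variables, with no specialization of the variables. These
formulae are cases of a single transformation between a sum over $N$-tuples and a
sum over $M$-tuples of plane partitions, which also contains Kajihara's Euler
transformation and the Cauchy identity for Macdonald polynomials. The balanced case
has an elliptic analogue.
\end{quote}

\setcounter{section}{-1}
\section{Introduction}

Kaneko and Macdonald \cite{kan,mac2} attached to the Macdonald polynomials the series
\begin{align}
{}_{r+1}\Phi_r\harg{a_1,\ldots,a_{r+1}}{b_1,\ldots,b_r}{x}
&:=\sum_\lambda\frac{(a_1)_\lambda\cdots(a_{r+1})_\lambda}
{(b_1)_\lambda\cdots(b_r)_\lambda}\,
\frac{t^{n(\lambda)}}{h'_\lambda}\,P_\lambda(x), \label{def1}\\
{}_{r+1}\Phi_r\harg{a_1,\ldots,a_{r+1}}{b_1,\ldots,b_r}{x,y}
&:=\sum_{\ell(\lambda)\leq n}\frac{(a_1)_\lambda\cdots(a_{r+1})_\lambda}
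{(b_1)_\lambda\cdots(b_r)_\lambda\,(t^n)_\lambda}\,P_\lambda(x)Q_\lambda(y) \label{def2}
\end{align}
in one and two sets of $n$ variables. The notation is explained in Section \ref{s1}.

Baker and Forrester \cite{bf} found analogues for (\ref{def1}) of several classical
transformations. Most of them require $x$ to be a geometric progression. The
exception is the Euler transformation \cite[Prop.~3.1]{bf}
\begin{equation}\label{bfe}
{}_2\Phi_1\harg{a,b}{c}{x}=\prod_{i=1}^n\frac{(abx_i/c)_\infty}{(x_i)_\infty}\;
{}_2\Phi_1\harg{c/a,c/b}{c}{abx/c},
\end{equation}
which they deduced from Kaneko's $q$-difference equations. Lascoux, Rains and Warnaar
\cite{lrw} and Lascoux and Warnaar \cite{lw} later obtained transformations of this
kind with $P_\lambda$ replaced by nonsymmetric or interpolation analogues, and Rains
\cite{rains} gave a Sears transformation for skew Macdonald polynomials. These
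results concern series of fixed small order; see the survey \cite{sch}. Difference
equations for (\ref{def1}) and (\ref{def2}) are now known in every order \cite{chen}.

For a single variable $x$, Kajihara \cite{kaj} discovered an Euler transformation of
arbitrary order. It turns an $N$-fold sum into an $M$-fold sum, and in particular a
${}_{r+1}\phi_r$ into an $r$-fold sum. It has an elliptic version \cite{kn,ros}, is
closely tied to commuting difference operators \cite{ns,hlnr}, and has been
interpreted as a wall-crossing formula \cite{os,yos}. To our knowledge, no
counterpart was known for (\ref{def1}) with $r\geq2$ and general $x$, or for
(\ref{def2}).

Our aim is to supply both. The main result, Theorem \ref{main}, has the form
\[
\sum_{\pi}\Omega(\pi)\,\cP_\pi(x)\cP_\pi(y)
=\Pi_\kappa(x,y)\sum_\rho\bar\Omega(\rho)\,\bar\cP_\rho(x)\bar\cP_\rho(\kappa y).
\]
Here $\pi$ runs over $N$-tuples and $\rho$ over $M$-tuples of plane partitions. The
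weights are explicit products, $\Pi_\kappa$ is a deformation of the Cauchy kernel,
and the $\cP_\pi$ are symmetric functions given by tableau sums. For a single
ordinary partition $\cP_\pi$ is a multiple of the Macdonald polynomial. The integers
$N$ and $M$ and the numbers of variables are arbitrary, and there is no balancing or
termination condition. The case $N=1$ yields Euler transformations for (\ref{def1})
and (\ref{def2}) for all $r$. The identities are proved as formal power series. We do
not treat the nonsymmetric and interpolation analogues of \cite{lrw,lw}.

Several ideas used below come from earlier work. The appearance of plane partitions
was suggested by the MacMahon modules of Feigin, Jimbo, Miwa and Mukhin \cite{fjmm}.
The commutation relation in Section \ref{s4} is the one expected of a Heisenberg
subalgebra acting on such modules, although we use no representation theory. Our
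tableau sums are modelled on the kernel function of \cite{fhssy}, which is known to
specialize to ordinary and skew Macdonald polynomials \cite{fhssy,gg}. Related
functions, depending on several alphabets, are studied in \cite{bcs,zen}. The passage
from a commutation relation to a Cauchy identity is standard \cite{fom}. Besides basic
facts on Macdonald polynomials, the proofs rest on Kajihara's transformation and a
theorem of Noumi and Sano, both of which are stated below.

Section 1 fixes the notation and Section 2 states the transformation. Section 3
establishes the properties of the tableau sums. Section 4 proves a skew Cauchy
identity and deduces the main theorem from it. The series (\ref{def1}) and
(\ref{def2}) are treated in Section 5, and elliptic series in Section 6.

\section{Notations}\label{s1}

\subsection{Macdonald polynomials}

We write $(a)_k=\prod_{i=0}^{k-1}(1-aq^i)$ and
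$(a)_\lambda=\prod_i(at^{1-i})_{\lambda_i}$. (In \cite{bf} the symbol $(a)_\lambda$
includes a factor $t^{n(\lambda)}$.) As usual $\ell(\lambda)$ is the length of
$\lambda$, $n(\lambda)=\sum(i-1)\lambda_i$, and
$h'_\lambda=\prod_{s\in\lambda}(1-q^{a(s)+1}t^{l(s)})$ in terms of arm and leg
lengths. The power sums are $p_r$, and $P_\lambda$, $Q_\lambda$ are the dual bases of
Macdonald polynomials. We shall need the $q$-binomial theorem \cite{kan,mac2} and the
Cauchy identity \cite[Ch.~VI]{mac},
\begin{equation}\label{cauchy}
\sum_\lambda(a)_\lambda\frac{t^{n(\lambda)}}{h'_\lambda}P_\lambda(x)
=\prod_i\frac{(ax_i)_\infty}{(x_i)_\infty},\qquad
\sum_\lambda P_\lambda(x)Q_\lambda(y)=\prod_{i,j}\frac{(tx_iy_j)_\infty}{(x_iy_j)_\infty}.
\end{equation}
We also use the evaluation symmetry \cite[Ch.~VI]{mac}: in $d$ variables, with
$q^\lambda t^\delta:=(q^{\lambda_i}t^{d-i})_{i=1}^d$,
\begin{equation}\label{evsym}
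P_\nu(t^\delta)\,P_\lambda(q^\nu t^\delta)=P_\lambda(t^\delta)\,P_\nu(q^\lambda t^\delta).
\end{equation}

\subsection{Parameters and products}

Fix $N,M\geq0$. The parameters $q$, $t$, $a=(a_1,\ldots,a_{N+M})$,
$b=(b_1,\ldots,b_M)$ and $c=(c_1,\ldots,c_N)$ are indeterminates. Put
\[
u:=1/t,\qquad v:=t/q,\qquad
\kappa:=\frac{a_1\cdots a_{N+M}\,c_1\cdots c_N}{b_1\cdots b_M},
\]
so that $quv=1$. The {\it dual} of $(a;b;c)$ is $(a^{-1};c;b)$, in which $N$ and $M$
are interchanged. A bar over a function means that it is formed with the dual
parameters.

Let $X=\sum_\xi n_\xi\,\xi$ be a finite integer combination of Laurent monomials $\xi$
in the parameters. Define
\[
X^*:=\sum n_\xi\,\xi^{-1},\quad |X|:=\sum n_\xi,\quad \CT X:=n_1,\quad
\det X:=\prod\xi^{n_\xi},\quad \br{X}:=\prod_{\xi\neq1}(1-\xi)^{n_\xi}.
\]
Thus $\br{X}$ is always a nonzero rational function. Parameters are specialized only
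after it has been formed. Clearly $\br{X+Y}=\br{X}\br{Y}$ and
$\det(XY)=(\det X)^{|Y|}(\det Y)^{|X|}$. Since $1-\xi=-\xi(1-\xi^{-1})$, we also have
\begin{equation}\label{refl}
\br{X-X^*}=(-1)^{|X|-\CT X}\det X .
\end{equation}
Three combinations occur throughout:
\begin{gather*}
Z:=-(1-q)(1-v)=q+v-1-u^{-1},\qquad Z':=-(1-q)(1-u)=q+u-1-v^{-1},\\
f:=\sum_l a_l-\sum_\beta b_\beta-\sum_\alpha c_\alpha^{-1}.
\end{gather*}
They satisfy $|Z|=|Z'|=|f|=0$, $\det Z=\det Z'=1$, $\det f=\kappa$ and $\bar f=f^*$.

\subsection{Plane partitions and states}

A point $s=(i,j,k)$ of $\zz^3$ is called a box. Boxes are ordered coordinatewise,
$e_1,e_2,e_3$ are the unit vectors, and $\one=(1,1,1)$. A plane partition is a finite
downward closed subset of $\nn^3$. An ordinary partition $\lambda$ is identified with
the plane partition $\{(i,0,k):0\leq k<\lambda_{i+1}\}$.

Take $N$ {\it positive} and $M$ {\it negative} copies of $\zz^3$. Define the content
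$\chi(s)$ and the level $\ell(s)$ of a box by
\[
\begin{array}{lll}
\chi(s):=c_\alpha u^iv^jq^k, & \ell(s):=\min(i,j,k) & \mbox{in the positive copy }\alpha,\\[1mm]
\chi(s):=b_\beta^{-1}u^iv^jq^k, & \ell(s):=\max(i,j,k)-1 & \mbox{in the negative copy }\beta .
\end{array}
\]
The {\it vacuum} $\cO$ is the set of boxes with $\ell(s)<0$. A {\it state} is a
downward closed set of boxes which differs from $\cO$ in finitely many boxes. It is
obtained from $\cO$ by adding a plane partition in each positive copy, and removing
the image of a plane partition under $s\mapsto-s$ in each negative copy. An $N$-tuple
$\pi$ of plane partitions is identified with the state $\cO\cup\pi$. For a state $S$
put
\[
V_S:=\sum_{s\in S\setminus\cO}\chi(s)-\sum_{s\in\cO\setminus S}\chi(s),\qquad |S|:=|V_S|.
\]
Two boxes have the same content exactly when they lie in the same copy and differ by
a multiple of $\one$. Since $\ell(s+\one)=\ell(s)+1$, it follows that
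\begin{equation}\label{diag}
\mbox{if $s\notin S$ and $s-\one\in S$, then the coefficient of $\chi(s)$ in $V_S$ is $\ell(s)$.}
\end{equation}

A {\it rod} is the set of boxes in one copy with given $(i,j)$. We suppress the copy
from the notation. The height $S_{ij}\in\zz\cup\{\pm\infty\}$ is defined by
$(i,j,k)\in S\Leftrightarrow k<S_{ij}$. For states $S\subseteq U$ and $l=1,2,3$, we
call $U\setminus S$ an {\it $l$-strip} if no two of its boxes differ by $e_l$.
Equivalently, $s-e_l\in S$ for all $s\in U$. For $l=1$ this says
$U_{i+1,j}\leq S_{ij}$, and for $l=2$ it says $U_{i,j+1}\leq S_{ij}$.

\section{Euler transformation}\label{s2}

We first recall the case of one variable. With
$\Delta(c)=\prod_{\alpha<\alpha'}(c_\alpha-c_{\alpha'})$, let
\[
\phi(a;b;c;z):=\sum_{\gamma\in\nn^N}z^{|\gamma|}\,\frac{\Delta(cq^\gamma)}{\Delta(c)}
\prod_{\alpha=1}^N\frac{\prod_l(a_lc_\alpha)_{\gamma_\alpha}}
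{\prod_\beta(b_\beta c_\alpha)_{\gamma_\alpha}\prod_{\alpha'}(qc_\alpha/c_{\alpha'})_{\gamma_\alpha}} .
\]

\begin{thm}[Kajihara {\cite[Thm.~1.1]{kaj}}]\label{kajthm}
For all $N,M\geq0$,
\[
\phi(a;b;c;z)=\frac{(\kappa z)_\infty}{(z)_\infty}\,\phi(a^{-1};c;b;\kappa z).
\]
\end{thm}
(The case $M=0$ follows from $M=1$ on putting $a_{N+1}=b_1$, and $N=0$ is its dual.)
We rewrite the summand by means of the elementary identity (see \cite[Sec.~4]{ros})
\begin{equation}\label{milne}
\frac{\Delta(cq^\gamma)}{\Delta(c)}\prod_{\alpha,\alpha'}
\frac{(q^{-\gamma_{\alpha'}}c_\alpha/c_{\alpha'})_{\gamma_\alpha}}{(qc_\alpha/c_{\alpha'})_{\gamma_\alpha}}
=\tau(|\gamma|),\qquad \tau(k):=(-1)^kq^{-k(k+1)/2}.
\end{equation}
With $W=\sum_\alpha c_\alpha(1+q+\cdots+q^{\gamma_\alpha-1})$, the term of $\phi$
indexed by $\gamma$ is $z^{|\gamma|}$ times
\begin{equation}\label{term}
\tau(|\gamma|)\prod_\alpha\frac{\prod_l(a_lc_\alpha)_{\gamma_\alpha}}
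{\prod_\beta(b_\beta c_\alpha)_{\gamma_\alpha}
\prod_{\alpha'}(q^{-\gamma_{\alpha'}}c_\alpha/c_{\alpha'})_{\gamma_\alpha}}
=\tau(|W|)\br{(1-q^{-1})WW^*+fW}.
\end{equation}

To pass to several variables we replace the powers of $z$ by tableau sums. For states
$S\subseteq U$ let
\begin{align*}
A(U,S)&:=\br{Z(V_U-V_S)V_S^*}&&\mbox{if $U\setminus S$ is a 1-strip},\\
B(U,S)&:=\br{Z'(V_U-V_S)V_S^*}&&\mbox{if $U\setminus S$ is a 2-strip},
\end{align*}
and let these coefficients be zero for all other pairs. For an $N$-tuple $\pi$ of
plane partitions define
\begin{equation}\label{Pdef}
\cP_\pi(x_1,\ldots,x_n):=\sum_{\cO=S_0\subseteq\cdots\subseteq S_n=\pi}\;
\prod_{l=1}^nA(S_l,S_{l-1})\,x_l^{|S_l|-|S_{l-1}|},
\end{equation}
and define $\cQ_\pi$ in the same way with $B$ in place of $A$. These polynomials do
not depend on $a$ or $b$.

In other words, $\cP_\pi$ is a sum over fillings of $\pi$ by $1,\ldots,n$ which
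increase strictly with $i$ and weakly with $j$ and $k$. Each pair of boxes $s,s'$ in
which $s$ has the larger entry contributes
\[
\frac{(1-q\xi)(1-t\xi/q)}{(1-\xi)(1-t\xi)},\qquad \xi=\chi(s)/\chi(s'),
\]
with vanishing factors omitted. For example, the partition $(2)$ gives the Macdonald
polynomial $\sum_i x_i^2+\frac{(1+q)(1-t)}{1-qt}\sum_{i<j}x_ix_j$.

Finally we define the weights. For a state $S$, let $\epsilon(S)$ be the product of
$(-1)^{\ell(s+e_3)-\ell(s)}$ over the boxes in which $S$ differs from $\cO$. A box
contributes $-1$ when $k<\min(i,j)$ in a positive copy, and when $k\geq\max(i,j)$ in a
negative copy. Put
\begin{align}
w(S)&:=\epsilon(S)\,\tau(|S|)\br{(1-q^{-1})V_SV_S^*+fV_S},\label{wdef}\\
\Omega(\pi)&:=(-1)^{\#\{(i,j,k)\in\pi\,:\,i=k<j\}}\,v^{|\pi|}q^{-|\pi|^2}
\br{(1+t)(1-q^{-1})V_\pi V_\pi^*+fV_\pi}.\label{Odef}
\end{align}
Here and below, a count or product over $\pi$ runs over the boxes of its $N$ plane
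partitions.

\begin{thm}\label{main}
Let $N,M\geq0$, $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_m)$. With $\pi$ running over
$N$-tuples and $\rho$ over $M$-tuples of plane partitions, we have
\begin{equation}\label{main1}
\sum_\pi w(\pi)\,\cP_\pi(x)\cQ_\pi(y)
=\prod_{i,j}\frac{(\kappa x_iy_j)_\infty}{(x_iy_j)_\infty}
\sum_\rho\bar w(\rho)\,\bar\cP_\rho(x)\bar\cQ_\rho(\kappa y)
\end{equation}
and
\begin{equation}\label{main2}
\sum_\pi\Omega(\pi)\,\cP_\pi(x)\cP_\pi(y)
=\Pi_\kappa(x,y)\sum_\rho\bar\Omega(\rho)\,\bar\cP_\rho(x)\bar\cP_\rho(\kappa y)
\end{equation}
as formal power series in $x$ and $y$, where
\[
\Pi_\kappa(x,y):=\exp\Big(\sum_{r\geq1}\frac{1-\kappa^r}{1-(q/t)^r}\,
\frac{1-t^r}{1-q^r}\,\frac{p_r(x)p_r(y)}{r}\Big).
\]
\end{thm}

For $n=m=1$, only plane partitions lying in the rod $(0,0)$ contribute to
(\ref{main1}), and by (\ref{term}) we recover Theorem \ref{kajthm}. The proof of the
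general case occupies the next two sections.

\section{Tableau sums}\label{s3}

The tableau sum for a Macdonald polynomial is symmetric, although its form does not
show this. The same is true of (\ref{Pdef}). Let $\omega$ be the automorphism of the
ring of symmetric functions given by $\omega(p_r)=p_r\,(1-t^r)/(1-(q/t)^r)$.

\begin{prop}\label{tab}
{\rm(i)} $\cP_\pi$ and $\cQ_\pi$ are symmetric functions, homogeneous of degree $|\pi|$.\\
{\rm(ii)} $w(\pi)\,\omega(\cQ_\pi)=\Omega(\pi)\,\cP_\pi$.\\
{\rm(iii)} If $N=1$ and $\lambda$ is an ordinary partition, then $\cP_\lambda$ is a
nonzero multiple of $P_\lambda$.
\end{prop}

The negative copies and the parameters $a_l$, $b_\beta$ play no part here, so in this
section we use $a,b$ as indices. For $z=(z_1,\ldots,z_d)$ put
\[
H_\gamma(z):=\prod_{a,b}\frac{(tz_a/z_b)_{\gamma_a}}{(qz_a/z_b)_{\gamma_a}}
\quad(\gamma\in\nn^d),\qquad
E_\gamma(z):=v^{\binom{|\gamma|}{2}}\prod_{\gamma_a=1,\ \gamma_b=0}\frac{1-tz_a/z_b}{1-qz_a/z_b}
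\quad(\gamma\in\{0,1\}^d).
\]
Writing $\mathsf{T}^\gamma$ for the shift $z\mapsto zq^\gamma$, let
\[
\cH(x):=\sum_\gamma x^{|\gamma|}\frac{\Delta(zq^\gamma)}{\Delta(z)}H_\gamma(z)\mathsf{T}^\gamma,\qquad
\cD(x):=\sum_\gamma(-x)^{|\gamma|}\frac{\Delta(zq^\gamma)}{\Delta(z)}E_\gamma(z)\mathsf{T}^\gamma .
\]
The second series is the generating function of Macdonald's difference operators.

\begin{thm}[Noumi and Sano {\cite[Thm.~1.1 and Sec.~5]{ns}}]\label{nsthm}
The coefficients of $\cH(x)$ and $\cD(x)$ all commute, and
\[
\cH(x)\cD(x)=\cH(qx)\cD(tx),\qquad
\cH(x)P_\nu(z)=P_\nu(z)\prod_{i=1}^d\frac{(xq^{\nu_i}t^{d-i+1})_\infty}{(xq^{\nu_i}t^{d-i})_\infty}.
\]
\end{thm}

We transfer these relations to plane partitions. On the span of the $N$-tuples of
plane partitions define
\begin{equation}\label{Rdef}
R(x)\,S:=\sum_Ux^{|U|-|S|}A(U,S)\,U,\qquad C(x)\,S:=\sum_U(-x)^{|U|-|S|}C(U,S)\,U .
\end{equation}
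Here $C(U,S):=v^{\binom{|W|}{2}}\br{ZWV_S^*+(q-t)WW^*}$, with $W=V_U-V_S$, if
$U\setminus S$ is a 3-strip, and $C(U,S):=0$ otherwise.

\begin{lemma}\label{transfer}
We have $R(x)R(x')=R(x')R(x)$ and $C(x)R(x)=C(tx)R(qx)$.
\end{lemma}
{\it Proof.}\quad Fix tuples $S\subseteq T$. Index the variables $z_a$ by the rods in
a rectangle $0\leq i<L$, $0\leq j<L'$ of each copy, large enough to contain $T$, and
regard $S$ and $T$ as vectors of heights. Take the coefficient of $\mathsf{T}^{T-S}$ in
$\cH(x)\cH(x')=\cH(x')\cH(x)$ and in $\cH(x)\cD(x)=\cH(qx)\cD(tx)$. The factors
$\Delta$ cancel. We are left with linear relations among the products
\[
H_{U-S}(z)\,H_{T-U}(zq^{U-S}),\qquad\mbox{respectively}\qquad H_{U-S}(z)\,E_{T-U}(zq^{U-S}),
\]
where $U$ is an integer vector with $S\leq U\leq T$. We specialize $z$ in two steps.

First put $z_a=c_{\alpha j}u^iq^{S_a}$ for the rod $a=(i,j)$ of copy $\alpha$, with
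independent $c_{\alpha j}$. No denominator vanishes. For $a=(i+1,j)$ and $b=(i,j)$, the
numerator of $H_{U-S}$ contains $(q^{S_a-S_b})_{U_a-S_a}$. Hence only terms with
$U_{i+1,j}\leq S_{ij}$ survive. These have $U_{i+1,j}\leq U_{ij}$, so when the second
factor is $H$ the same argument gives $T_{i+1,j}\leq U_{ij}$.

Next put $c_{\alpha j}=c_\alpha v^j$ in the surviving terms. A denominator can vanish
only if $a=b+(m,m)$ in one copy, with $m\neq0$. The factors in question are
\[
1-q^{k-S_b-m}\quad(S_a<k\leq U_a),\qquad 1-q^{k-U_b-m}\quad(U_a<k\leq T_a).
\]
For $m>0$ the exponents are negative. Indeed $U_a\leq S_{a-(1,0)}\leq S_b$, while
$T_a\leq T_{b+(1,0)}\leq U_b$ in the case of $H$ and $T_a\leq T_b=U_b$ in the case of
$E$. For $m<0$ they are positive, because $S_a\geq S_{b-(1,0)}\geq U_b$. So we may
specialize term by term.

Suppose that $U_b>U_a$ for some $a=(i,j)$, $b=(i,j+1)$. Then $U_a<U_b\leq T_b\leq T_a$;
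in the case of $E$ this forces $T_a=U_a+1$ and $T_b=U_b$. In both cases the numerator
of the second factor contains $1-q^{k-U_b}$ for $U_a<k\leq T_a$, and so vanishes. In
the remaining terms $U$ is a tuple of plane partitions, $U\setminus S$ is a 1-strip,
and $T\setminus U$ is a 1-strip or a 3-strip respectively.

No numerator vanishes in these terms. Each of its factors has the form
$1-t\chi(s)/\chi(s')$, where $s$ is a box of the strip and $s'$ is the lowest box of a
rod outside the smaller shape. It vanishes only if $s'=s-e_1+m\one$. If $m\geq1$, then
$s\leq s'-e_3$ would lie in the smaller shape. If $m\leq0$, then $s'\leq s-e_1$. For a
1-strip this puts $s'$ in the smaller shape. For $E$ it puts $s'$ in the larger shape,
whereas only unchanged rods supply an $s'$. Each case is impossible.

Now $\sum_az_a=\Sigma-(1-q)V_S$, with $\Sigma$ independent of $S$, and
$-(t-q)(1-q^{-1})=Z$. Therefore
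\begin{equation}\label{HA}
H_{U-S}(z)=\br{(t-q)(V_U-V_S)\Sigma^*}A(U,S).
\end{equation}
In the same way the second factor is $\br{(t-q)(V_T-V_U)\Sigma^*}$ times $A(T,U)$ or
$C(T,U)$. The product of the two brackets does not depend on $U$. On cancelling it we
obtain the $(T,S)$ entries of the two relations. \hfill$\Box$

\vspace{2mm}\noindent
{\bf Proof of Proposition \ref{tab}}\\
By Lemma \ref{transfer}, $R(x)=\exp(\sum_r\alpha_rx^r/r)$ with commuting operators
$\alpha_r$. So $\cP_\pi(x)$ is the coefficient of $\pi$ in
$\exp(\sum_r\alpha_rp_r(x)/r)\,\cO$. This proves (i) for $\cP_\pi$.

Interchange $q$ with $v$, keeping $t$ fixed, and at the same time interchange the
coordinates $j$ and $k$. This preserves contents, $Z$ and $R(x)$. Lemma \ref{transfer}
then gives $C'(x)R(x)=C'(tx)R(vx)$, where $C'$ is supported on 2-strips and
\[
C'(U,S)=q^{\binom{|W|}{2}}\br{ZWV_S^*+(v-t)WW^*}.
\]
This relation determines the coefficients of $C'(x)$ recursively from $C'(0)=1$. Hence
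\begin{equation}\label{Cexp}
C'(x)=\exp\Big(\sum_{r\geq1}\frac{v^r-1}{1-t^r}\,\frac{\alpha_rx^r}{r}\Big).
\end{equation}
To compare $C'$ with $B$, put $Y=(v^{-1}-u)WV_S^*$ and note that
\[
(Z-Z')WV_S^*+(v-t)WW^*=(v-t)(V_UV_U^*-V_SV_S^*)+Y-Y^* .
\]
We have $|Y|=0$ and $\det Y=q^{|W||S|}$. For $s\in U\setminus S$ we have $s-e_2\in S$,
so (\ref{diag}) applies to $s+e_1+e_3$ and to $s+e_1$. It gives
\[
\CT Y=\sum_{s\in U\setminus S}\big(\ell(s+e_1+e_3)-\ell(s+e_1)\big)
=\#\{(i,j,k)\in U\setminus S: k\leq i,\ k<j\}.
\]
By (\ref{refl}), $C'(U,S)=B(U,S)\,\eta(U)/\eta(S)$, where
\[
\eta(\pi):=(-1)^{\#\{(i,j,k)\in\pi\,:\,k\leq i,\ k<j\}}\,q^{\binom{|\pi|}{2}}\br{(v-t)V_\pi V_\pi^*}.
\]
Thus (\ref{Cexp}) shows that $(-1)^{|\pi|}\eta(\pi)\cQ_\pi$ is the image of $\cP_\pi$
under $p_r\mapsto p_r(v^r-1)/(1-t^r)$. This image is $v^{|\pi|}\omega^{-1}(\cP_\pi)$.
Since $\Omega(\pi)=(-v)^{|\pi|}w(\pi)/\eta(\pi)$, we obtain (ii) and the rest of (i).

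For (iii) use the rods $(i,0)$ with $0\leq i<d$. The point $z$ attached to $\lambda$ is
then proportional to $q^\lambda t^\delta$, and the coefficients of $\cH$ depend only on
the ratios of the $z_a$. By (\ref{HA}) and the first specialization step above, there
are nonzero constants $k_\lambda$, independent of $\nu$, such that
\[
\big(\cH(x_1)\cdots\cH(x_n)P_\nu\big)(t^\delta)
=\sum_{\ell(\lambda)\leq d}k_\lambda\,\cP_\lambda(x)\,P_\nu(q^\lambda t^\delta).
\]
By Theorem \ref{nsthm}, (\ref{cauchy}) and (\ref{evsym}), the left side equals
$\sum_\lambda P_\lambda(t^\delta)Q_\lambda(x)P_\nu(q^\lambda t^\delta)$. The
evaluations at the points $q^\lambda t^\delta$ are linearly independent functionals on
symmetric polynomials. Comparing terms of each degree in $x$ gives
$k_\lambda\cP_\lambda=P_\lambda(t^\delta)Q_\lambda$. \hfill$\Box$

\section{Skew Cauchy identity}\label{s4}

The Cauchy identity for Schur or Macdonald polynomials can be obtained by iterating
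its skew version in two single variables. The skew version needed here is as follows.

\begin{prop}\label{skew}
For any states $S,T$ and single variables $x,y$,
\begin{multline}\label{skeweq}
\sum_Uw(U)A(U,S)B(U,T)\,x^{|U|-|S|}y^{|U|-|T|}\\
=\frac{(\kappa xy)_\infty}{(xy)_\infty}
\sum_D\frac{w(S)w(T)}{w(D)}\,A(T,D)B(S,D)\,x^{|T|-|D|}y^{|S|-|D|}.
\end{multline}
\end{prop}

We shall identify (\ref{skeweq}) with a case of Theorem \ref{kajthm} whose dimensions
depend on $S$ and $T$. The first step is to relate the two sides by a reflection. For
a state $S$ let $\bar S:=\{-s:s\notin S\}$, with the roles of the positive and negative
copies exchanged. This is a state for the dual parameters, with $V_{\bar S}=-V_S^*$ and
$\bar S_{ij}=1-S_{-i,-j}$. Put $g(S):=\br{ZV_SV_S^*}$ and $g'(S):=\br{Z'V_SV_S^*}$.

\begin{lemma}\label{reflect}
We have
\[
A(U,S)=\frac{g(U)}{g(S)}\bar A(\bar S,\bar U),\qquad
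B(U,S)=\frac{g'(U)}{g'(S)}\bar B(\bar S,\bar U),\qquad
w(S)\,\bar w(\bar S)\,g(S)\,g'(S)=\kappa^{|S|}.
\]
\end{lemma}
{\it Proof.}\quad The first two formulae follow from
$V_UV_U^*-V_SV_S^*=WV_S^*+W^*V_U$, where $W=V_U-V_S$. For the third, write $V=V_S$ and
$X=(2q+u+v)VV^*+fV$. The product in question is
$\epsilon(S)\bar\epsilon(\bar S)q^{-|S|^2}\br{X-X^*}$. Here $|X|$ is even and
$\det X=q^{|S|^2}\kappa^{|S|}$. By (\ref{refl}) it remains to show that
$(-1)^{\CT X}=\epsilon(S)\bar\epsilon(\bar S)$.

Both signs are products over the copies. For a copy of either kind, the claim is that
a single plane partition $\pi$, with $V=\sum_{\pi} u^iv^jq^k$, satisfies
\begin{equation}\label{parity}
\CT\big((u+v)VV^*\big)+\CT V\equiv\#\{(i,j,k)\in\pi:k=\min(i,j)\}\pmod 2 .
\end{equation}
We use induction on $|\pi|$. When a box $s$ is added, (\ref{diag}) shows that the first
term increases by
\[
\ell(s+e_1)+\ell(s+e_2)+\ell(s+e_1+e_3)+\ell(s+e_2+e_3).
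\]
Let $\Gamma\subseteq\{1,2,3\}$ be the set of positions of the smallest coordinate of
$s$. The increase is $4\ell(s)$ plus the number of sets among $\{1\}$, $\{2\}$,
$\{1,3\}$, $\{2,3\}$ which contain $\Gamma$. It is odd exactly when $\Gamma$ is
$\{1,3\}$ or $\{2,3\}$. The second term increases by one if $\Gamma=\{1,2,3\}$, and is
otherwise unchanged. These three cases together say that $k=\min(i,j)$, which proves
(\ref{parity}). \hfill$\Box$

\vspace{2mm}
Next we describe the ranges of summation. Put $I=S\cap T$ and $J=S\cup T$. The nonzero
terms of (\ref{skeweq}) are given by
\begin{equation}\label{range}
J_{ij}\leq U_{ij}\leq U^+_{ij}:=\min(S_{i-1,j},T_{i,j-1}),\qquad
D^-_{ij}:=\max(T_{i+1,j},S_{i,j+1})\leq D_{ij}\leq I_{ij}.
\end{equation}
These inequalities already force $U$ and $D$ to be downward closed, so the heights vary
independently. Each sum is nonempty exactly when $T_{i+1,j}\leq S_{ij}$ and
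$S_{i,j+1}\leq T_{ij}$ for all rods. We assume this from now on. The lowest terms are
then $U=J$ and $D=I$, only finitely many heights can vary, and
\begin{equation}\label{chain}
U^+_{i+1,j+1}\leq D^-_{ij}\leq I_{ij}\leq J_{ij}\leq U^+_{ij}.
\end{equation}
Define
\[
F:=f+ZV_S^*+Z'V_T^*+(2-q-q^{-1})V_J^* .
\]
Whatever $S$ and $T$ are, we have $|F|=0$ and $\det F=\kappa$.

\begin{lemma}\label{ratio}
The lowest terms on the two sides of (\ref{skeweq}) are equal. Moreover, for $U$ in the
range (\ref{range}) and $W=V_U-V_J$,
\begin{equation}\label{ratioeq}
\frac{w(U)A(U,S)B(U,T)}{w(J)A(J,S)B(J,T)}=\tau(|W|)\br{(1-q^{-1})WW^*+FW}.
\end{equation}
\end{lemma}
{\it Proof.}\quad Let $W_1=V_S-V_I=V_J-V_T$ and $W_2=V_T-V_I=V_J-V_S$. The powers of $x$
and $y$ in the lowest terms agree, and the definitions give
\[
\frac{w(J)w(I)A(J,S)B(J,T)}{w(S)w(T)A(T,I)B(S,I)}=q^{-|W_1||W_2|}\br{X-X^*},\qquad
X=(q+v)W_2W_1^*+(q+u)W_1W_2^* .
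\]
Two boxes whose contents have ratio $q$, $u$ or $v$ differ by some $e_l+m\one$, and so
are comparable. But a box of $S\setminus T$ is never comparable with a box of
$T\setminus S$. Hence $\CT X=0$. As $|X|$ is even and $\det X=q^{|W_1||W_2|}$, the ratio
is 1 by (\ref{refl}).

With $Y=(1-q^{-1})V_JW^*$, the left side of (\ref{ratioeq}) equals
\[
\frac{\epsilon(U)}{\epsilon(J)}\,q^{-|J||W|}\,\tau(|W|)\br{(1-q^{-1})WW^*+FW+Y-Y^*}.
\]
Here $|Y|=0$ and $\det Y=q^{|J||W|}$. For $s\in U\setminus J$ we have $s-e_1\in J$, so
(\ref{diag}) applies to $s$ and to $s+e_3$. Thus
$\CT Y=\sum_{s\in U\setminus J}(\ell(s)-\ell(s+e_3))$, and
$(-1)^{\CT Y}=\epsilon(U)/\epsilon(J)$. Now (\ref{refl}) gives (\ref{ratioeq}).
\hfill$\Box$

\begin{lemma}\label{divisor}
With the convention $\chi(i,j,\pm\infty)=0$,
\begin{multline}\label{Feq}
F^*=\sum_la_l^{-1}+\sum_{\rm rods}\big(\chi(i,j,U^+_{ij})-\chi(i,j,J_{ij})\big)\\
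+\sum_{\rm rods}\big(\chi(i,j,D^-_{ij}-1)-\chi(i,j,I_{ij}-1)\big).
\end{multline}
\end{lemma}
{\it Proof.}\quad If $S=T=\cO$, only the rods $(0,0)$ contribute. They give $-c_\alpha$
and $-b_\beta^{-1}$, so both sides equal $f^*$. In general each of the four terms differs
from its vacuum value on finitely many rods, and we may rearrange the differences
freely. Observe that $\chi(i-1,j-1,k-1)=\chi(i,j,k)$, that
\[
\{U^+_{ij},D^-_{i-1,j-1}\}=\{S_{i-1,j},T_{i,j-1}\},\qquad
\{I_{ij},J_{ij}\}=\{S_{ij},T_{ij}\}
\]
as multisets, and that
$\sum_{\rm rods}(\chi(i,j,S_{ij})-\chi(i,j,\cO_{ij}))=-(1-q)V_S$. So the right side of
(\ref{Feq}) exceeds $f^*$ by
\[
-(1-q)\big(uV_S+vV_T-V_J-q^{-1}(V_S+V_T-V_J)\big).
\]
This is $F^*-f^*$, because $Z^*=-(1-q)(u-q^{-1})$ and $(Z')^*=-(1-q)(v-q^{-1})$.
\hfill$\Box$

\vspace{2mm}\noindent
{\bf Proof of Proposition \ref{skew}}\\
We choose parameters $(\tilde a;\tilde b;\tilde c)$ for Theorem \ref{kajthm} as follows.
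\begin{itemize}
\item Each rod with $J_{ij}<U^+_{ij}$ gives a parameter $\tilde c=\chi(i,j,J_{ij})$. If
$L=U^+_{ij}-J_{ij}$ is finite, it also gives $\tilde a=q^{-L}/\tilde c$.
\item Each rod with $D^-_{ij}<I_{ij}$ gives a parameter
$\tilde b=\chi(i,j,I_{ij}-1)^{-1}$. If $L=I_{ij}-D^-_{ij}$ is finite, it also gives
$\tilde a=q^L\tilde b$.
\item The remaining $\tilde a$'s are $a_1,\ldots,a_{N+M}$.
\end{itemize}
By Lemma \ref{divisor}, $F=\sum\tilde a-\sum\tilde b-\sum\tilde c^{-1}$. Since $|F|=0$,
the number of $\tilde a$'s is correct. Since $\det F=\kappa$, the constant in Theorem
\ref{kajthm} is our $\kappa$.

We must check that this specialization is legitimate. First impose only the relations
$\tilde a=q^{-L}/\tilde c$ and $\tilde a=q^L\tilde b$, leaving $\tilde b$ and $\tilde c$
generic. The factors $(q^{-L})_\gamma$ cut the two sums of Theorem \ref{kajthm} down to
the ranges (\ref{range}), the summation indices being $U_{ij}-J_{ij}$ on the left and
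$I_{ij}-D_{ij}$ on the right.

Now give $\tilde b$ and $\tilde c$ their values, and consider a surviving term on the
left, written as the product in (\ref{term}). Apart from the nonzero factors
$1-a_l\chi(s)$, every factor of its numerator or denominator is $1-\chi(s)/\chi(s')$,
where
\[
s=(i,j,k),\quad J_{ij}\leq k<U_{ij},\qquad
s'=(i',j',k'),\quad k'\in\{U^+_{i'j'},\,U_{i'j'},\,I_{i'j'}-1,\,D^-_{i'j'}-1\}.
\]
Such a factor vanishes only if $s'=s+m\one$. For $m=0$ this is impossible, since the
first two values of $k'$ exceed $k$ and the last two are less than $k$. For $m>0$,
(\ref{chain}) gives $k'\leq U^+_{i'j'}\leq J_{ij}\leq k$. For $m<0$ it gives
$k'\geq D^-_{i'j'}-1\geq U^+_{ij}-1\geq k$. Both contradict $k'=k+m$. Thus no factor
vanishes, and the term specializes to the right side of (\ref{ratioeq}). The left side
of (\ref{skeweq}) is therefore its lowest term times
$\phi(\tilde a;\tilde b;\tilde c;xy)$.

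For the right side, Lemma \ref{reflect} gives
\[
\frac{A(T,D)B(S,D)}{w(D)}=g(T)g'(S)\,\kappa^{|\bar D|}\,\bar w(\bar D)\,
\bar A(\bar D,\bar T)\bar B(\bar D,\bar S).
\]
So the sum over $D$ is a sum of the kind just treated, for the dual parameters and the
pair $(\bar T,\bar S)$, with $xy$ replaced by $\kappa xy$. The reflection exchanges the
two families of intervals in (\ref{range}) and inverts contents. Hence the parameters
attached to $(\bar T,\bar S)$ are $(\tilde a^{-1};\tilde c;\tilde b)$. By the previous
paragraph the surviving terms of $\phi(\tilde a^{-1};\tilde c;\tilde b;\kappa xy)$ also
specialize without singularities, and the sum over $D$ is its lowest term times this
series. The lowest terms agree by Lemma \ref{ratio}, so Theorem \ref{kajthm} gives
(\ref{skeweq}). \hfill$\Box$

\vspace{2mm}\noindent
{\bf Proof of Theorem \ref{main}}\\
Let $R(x)$ act on the span of all states by (\ref{Rdef}), and put
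\[
L(y)\,U:=\sum_Ty^{|U|-|T|}\,\frac{w(U)}{w(T)}\,B(U,T)\,T .
\]
Each power of $x$ or $y$ involves finitely many states. Proposition \ref{skew} says that
\[
L(y)R(x)=\frac{(\kappa xy)_\infty}{(xy)_\infty}\,R(x)L(y).
\]
Applying this $nm$ times, we obtain
\[
L(y_1)\cdots L(y_m)R(x_n)\cdots R(x_1)\,\cO
=\prod_{i,j}\frac{(\kappa x_iy_j)_\infty}{(x_iy_j)_\infty}\;
R(x_n)\cdots R(x_1)L(y_1)\cdots L(y_m)\,\cO .
\]
Compare the coefficients of $\cO$. On the left, the state between the $R$'s and the
$L$'s is an $N$-tuple $\pi$, and we get the left side of (\ref{main1}). On the right it
is a state $D\subseteq\cO$, so $\rho=\bar D$ is an $M$-tuple of plane partitions. By
Lemma \ref{reflect} its contribution is
\[
\frac{\bar\cP_\rho(x_n,\ldots,x_1)\,\bar\cQ_\rho(y_m,\ldots,y_1)}{w(D)g(D)g'(D)}
=\kappa^{|\rho|}\,\bar w(\rho)\,\bar\cP_\rho(x)\bar\cQ_\rho(y),
\]
where we have used Proposition \ref{tab}(i). This proves (\ref{main1}).

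Since $m$ is arbitrary, (\ref{main1}) is an identity of symmetric functions in $y$. Its
prefactor is $\exp\big(\sum_r\frac{1-\kappa^r}{1-q^r}p_r(x)p_r(y)/r\big)$. Applying
$\omega$ in $y$ and using Proposition \ref{tab}(ii) gives (\ref{main2}). \hfill$\Box$

\section{Series with Macdonald polynomial argument}\label{s5}

We now return to (\ref{def1}) and (\ref{def2}). For a single plane partition let
$(a)_\pi:=\prod_{(i,j,k)\in\pi}(1-au^iv^jq^k)$, which extends $(a)_\lambda$. The weights
$w(\pi)$ and $\Omega(\pi)$ of a tuple $\pi=(\pi^1,\ldots,\pi^N)$ depend on $a$ and $b$
only through the factor
\begin{equation}\label{matter}
\prod_\alpha\frac{\prod_l(a_lc_\alpha)_{\pi^\alpha}}{\prod_\beta(b_\beta c_\alpha)_{\pi^\alpha}} .
\end{equation}
Let $w_0(\pi)$ and $\Omega_0(\pi)$ be the weights with this factor removed, and put
\[
K_\pi(x;c):=w_0(\pi)\cP_\pi(x),\qquad K_\pi(x,y;c):=\Omega_0(\pi)\cP_\pi(x)\cP_\pi(y).
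\]
These depend on $c$ only through the ratios $c_\alpha/c_{\alpha'}$.

\begin{thm}\label{one}
For every $r\geq0$, with $\kappa=a_1\cdots a_{r+1}/(b_1\cdots b_r)$,
\[
{}_{r+1}\Phi_r\harg{a_1,\ldots,a_{r+1}}{b_1,\ldots,b_r}{x}
=\prod_{i=1}^n\frac{(\kappa x_i)_\infty}{(x_i)_\infty}
\sum_{\mu}\,\prod_{\beta=1}^r
\frac{(b_\beta/a_1)_{\mu^\beta}\cdots(b_\beta/a_{r+1})_{\mu^\beta}}{(b_\beta)_{\mu^\beta}}\;
K_\mu(\kappa x;b),
\]
where $\mu$ runs over $r$-tuples of ordinary partitions. For a single partition
$\lambda$ we have $K_\lambda(x;c)=t^{n(\lambda)}P_\lambda(x)/h'_\lambda$, so the case
$r=1$ is (\ref{bfe}).
\end{thm}
{\it Proof.}\quad In (\ref{main1}) take $N=1$, $c_1=1$, $m=1$ and $y_1=1$. By
definition, $\cQ_\pi(1)$ is 1 if $\pi$ consists of ordinary partitions and is 0
otherwise. For $M=0$ we get
\[
\sum_\lambda(a)_\lambda K_\lambda(x;1)=\prod_i\frac{(ax_i)_\infty}{(x_i)_\infty}.
\]
By Proposition \ref{tab}(iii), $K_\lambda$ is a multiple of $P_\lambda$, and comparison
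with (\ref{cauchy}) identifies the multiple. The case $M=r$ is now the stated formula.
\hfill$\Box$

\begin{thm}\label{two}
For every $M\geq0$, with $\kappa=q\,a_1\cdots a_M/(t\,b_1\cdots b_M)$,
\begin{multline}\label{twoeq}
\sum_\lambda\frac{(a_1)_\lambda\cdots(a_M)_\lambda}{(b_1)_\lambda\cdots(b_M)_\lambda}\,P_\lambda(x)Q_\lambda(y)\\
=\Pi_\kappa(x,y)\sum_\rho\,\prod_{\beta=1}^M
\frac{(tb_\beta/q)_{\rho^\beta}\,(b_\beta/a_1)_{\rho^\beta}\cdots(b_\beta/a_M)_{\rho^\beta}}
{(b_\beta)_{\rho^\beta}}\;K_\rho(x,\kappa y;b),
\end{multline}
where $\rho$ runs over $M$-tuples of plane partitions. If $x$ and $y$ have $n$ variables
and $M=r+1$, one may put $b_M=t^n$ term by term, and the left side becomes (\ref{def2}).
\end{thm}
{\it Proof.}\quad In (\ref{main2}) take $N=1$, $c_1=1$ and $a_{M+1}=q/t$. The factor
$(q/t)_\pi$ vanishes if $\pi$ contains $(0,1,0)$, so only ordinary partitions remain on
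the left. For $M=0$ the right side is $\Pi_{q/t}(x,y)$, which is the Cauchy kernel in
(\ref{cauchy}). Proposition \ref{tab}(iii) then shows that
$(q/t)_\lambda K_\lambda(x,y;1)=P_\lambda(x)Q_\lambda(y)$. This gives (\ref{twoeq}) for
all $M$.

At $b_M=t^n$ the only denominator which could vanish is $(b_M)_{\rho^M}$. Its factor
$1-u^{i-n}v^jq^k$ is zero only if $i-n=j=k$, which requires $i\geq n$. But the tableau
sum (\ref{Pdef}) in $n$ variables is zero if $\rho$ has a box with $i\geq n$.
\hfill$\Box$

\vspace{2mm}\noindent
{\it Remarks}\\
{\it 1.} In both theorems one may replace $x$ by $x/a_l$ and let $a_l\to\infty$ term by
term. Repeating this gives transformations for the confluent series ${}_r\Phi_s$ with
$r\leq s$, normalized as in \cite{bf}.\\
{\it 2.} The case $N=M=1$ of (\ref{main2}) has exactly the shape of (\ref{bfe}). If
\[
\Phi(a,b;c;x,y):=\sum_\pi\frac{(a)_\pi(b)_\pi}{(c)_\pi}\,K_\pi(x,y;1),
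\]
summed over all plane partitions, then
\[
\Phi(a,b;c;x,y)=\Pi_{ab/c}(x,y)\,\Phi(c/a,c/b;c;x,aby/c).
\]
{\it 3.} The case $M=0$ of (\ref{main2}) is a summation formula. For $N=1$ it reads
$\sum_\pi(a)_\pi K_\pi(x,y;1)=\Pi_a(x,y)$.

\section{Elliptic series}\label{s6}

When $\kappa=1$ the infinite products in Theorem \ref{kajthm} cancel, and the identity
has an elliptic analogue. For $|p|<1$ let
$\theta(\xi):=\prod_{j\geq0}(1-p^j\xi)(1-p^{j+1}/\xi)$. Replace each factor $1-\xi$ by
$\theta(\xi)$ in $(a)_k$ and in $\br{X}$, and put
$\Delta(c):=\prod_{\alpha<\alpha'}c_\alpha\theta(c_{\alpha'}/c_\alpha)$. This defines
elliptic versions of $\phi$, $\cH$, $w$, $\cP_\pi$ and $\cQ_\pi$.

Kajihara and Noumi \cite{kn} and Rosengren \cite[Thm.~3.1]{ros} proved that
$\phi(a;b;c;z)=\phi(a^{-1};c;b;z)$ coefficientwise when $\kappa=1$. The identity
(\ref{milne}) remains true \cite[Sec.~4]{ros}, and so does
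$\cH(x)\cH(x')=\cH(x')\cH(x)$ \cite[Thm.~1.1]{ns}.

\begin{thm}
Let $N,M\geq1$ and $\kappa=1$. The elliptic $\cP_\pi$ and $\cQ_\pi$ are symmetric
functions, and for every $d\geq0$
\[
\sum_{|\pi|=d}w(\pi)\,\cP_\pi(x)\cQ_\pi(y)=\sum_{|\rho|=d}\bar w(\rho)\,\bar\cP_\rho(x)\bar\cQ_\rho(y)
\]
as meromorphic functions of the parameters.
\end{thm}
{\it Proof.}\quad Use $\kappa=1$ to eliminate $a_{N+M}$. As $N+M\geq2$, no monomial
$a_l\chi(s)$ becomes 1, so the constant terms computed in Section \ref{s4} are
unchanged. The function $\theta(\xi)$ vanishes identically only for the monomial
$\xi=1$. Also $\theta(\xi)=-\xi\,\theta(\xi^{-1})$, so (\ref{refl}) still holds.

Apart from the three results just quoted, these are the only properties of $1-\xi$ used
in Section \ref{s4} and in the proof of the first relation of Lemma \ref{transfer}. That
relation gives the symmetry of $\cP_\pi$. Interchanging $u$ with $v$ and $i$ with $j$
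gives the symmetry of $\cQ_\pi$. Since $\det F=\kappa=1$ for all $S$ and $T$, every use
of Theorem \ref{kajthm} in the proof of Proposition \ref{skew} is balanced. Hence
$L(y)R(x)=R(x)L(y)$, and the proof of (\ref{main1}) applies with prefactor 1.
\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{bf} T.~H. Baker and P.~J. Forrester, Transformation formulae for multivariable
basic hypergeometric series, {\it Methods Appl. Anal.} 6 (1999); arXiv:math/9803146.
\bibitem{bcs} J.-E. Bourgine, L. Cassia and A. Stoyan, Generalized Macdonald functions
and quantum toroidal $\mathfrak{gl}(1)$ algebra, arXiv:2508.19704.
\bibitem{chen} H. Chen, A characterization of the Macdonald hypergeometric series
${}_r\Phi_s(x;q,t)$ and ${}_r\Phi_s(x,y;q,t)$ via $q$-difference equations,
arXiv:2602.13495.
\bibitem{fhssy} B. Feigin, A. Hoshino, J. Shibahara, J. Shiraishi and S. Yanagida, Kernel
function and quantum algebras, arXiv:1002.2485.
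\bibitem{fjmm} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Quantum toroidal
$\mathfrak{gl}_1$ algebra: plane partitions, {\it Kyoto J. Math.} 52 (2012);
arXiv:1110.5310.
\bibitem{fom} S. Fomin, Schur operators and Knuth correspondences, {\it J. Combin. Theory
Ser. A} 72 (1995), 277--292.
\bibitem{gg} A. Garbali and A. Gunna, Shuffle algebras, lattice paths and Macdonald
functions, arXiv:2312.06138.
\bibitem{hlnr} M. Halln\"as, E. Langmann, M. Noumi and H. Rosengren, From Kajihara's
transformation formula to deformed Macdonald--Ruijsenaars and Noumi--Sano operators,
arXiv:2105.01936.
\bibitem{kaj} Y. Kajihara, Euler transformation formula for multiple basic hypergeometric
series of type $A$ and some applications, {\it Adv. Math.} 187 (2004), 53--97.
\bibitem{kn} Y. Kajihara and M. Noumi, Multiple elliptic hypergeometric series. An approach
from the Cauchy determinant, {\it Indag. Math.} 14 (2003); arXiv:math/0306219.
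\bibitem{kan} J. Kaneko, $q$-Selberg integrals and Macdonald polynomials, {\it Ann. Sci.
\'Ecole Norm. Sup.} 29 (1996), 583--637.
\bibitem{lrw} A. Lascoux, E.~M. Rains and S.~O. Warnaar, Nonsymmetric interpolation
Macdonald polynomials and $\mathfrak{gl}_n$ basic hypergeometric series, {\it Transform.
Groups} 14 (2009); arXiv:0807.1351.
\bibitem{lw} A. Lascoux and S.~O. Warnaar, Branching rules for symmetric Macdonald
polynomials and $\mathfrak{sl}_n$ basic hypergeometric series, arXiv:0903.3996.
\bibitem{mac} I.~G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.
\bibitem{mac2} I.~G. Macdonald, Hypergeometric functions II ($q$-analogues),
arXiv:1309.5208.
\bibitem{ns} M. Noumi and A. Sano, An infinite family of higher-order difference operators
that commute with Ruijsenaars operators of type $A$, {\it Lett. Math. Phys.} 111 (2021);
arXiv:2012.03135.
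\bibitem{os} R. Ohkawa and J. Shiraishi, $K$-theoretic wall-crossing formulas and multiple
basic hypergeometric series, arXiv:2402.04571.
\bibitem{rains} E.~M. Rains, $BC_n$-symmetric polynomials, {\it Transform. Groups} 10
(2005), 63--132.
\bibitem{ros} H. Rosengren, New transformations for elliptic hypergeometric series on the
root system $A_n$, {\it Ramanujan J.} 12 (2006); arXiv:math/0305379.
\bibitem{sch} M.~J. Schlosser, Hypergeometric and basic hypergeometric series and integrals
associated with root systems, arXiv:1705.09221.
\bibitem{yos} Y. Yoshida, Euler transformation for multiple $q$-hypergeometric series from
wall-crossing formula of $K$-theoretic vortex partition function, arXiv:2401.17198.
\bibitem{zen} Y. Zenkevich, $3d$ field theory, plane partitions and triple Macdonald
polynomials, arXiv:1712.10300.
\end{thebibliography}

\end{document}
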